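\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Av}{\mathrm{Av}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{A Complexity Dichotomy for Matching 321-Avoiding Patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In Permutation Pattern Matching (PPM), we are given a pattern $\pi$ and a text
$\tau$, and we ask whether $\tau$ contains $\pi$. Jel\'inek and Kyn\v{c}l proved
that the problem is NP-complete when $\pi$ avoids $321$ and $\tau$ avoids $4321$.

We determine all the permutations $\sigma$ that can take the place of $4321$ in
their theorem, assuming $\mathrm{P}\ne\mathrm{NP}$. Matching a $321$-avoiding
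pattern in a $\sigma$-avoiding text is polynomial when $\sigma$ belongs, up to
symmetry, to one of two explicit infinite families, and it is NP-complete for
every other~$\sigma$.

We also settle the problem for every set of forbidden permutations of size four.
It stays NP-complete when the text avoids $4321$, $4231$ and $4312$
simultaneously, and it becomes polynomial as soon as any further permutation of
size four is forbidden.
\end{abstract}

\section{Introduction}

We identify a permutation $\pi$ with the set of points $(i,\pi(i))$ in the plane.
For two points, we write $p\prec q$ if $q$ lies above and to the right of $p$.
Two points incomparable under $\prec$ are \emph{inverted}, and a set with no
inverted pair is \emph{increasing}. For $p\prec q$, the \emph{box} spanned by $p$
and $q$ consists of the points $r$ with $p\prec r\prec q$. An \emph{embedding}
of $\pi$ into $\tau$ is a map preserving both the left-to-right and the
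bottom-to-top order, and its image is a \emph{copy} of~$\pi$. We say that $\tau$
\emph{contains} $\pi$ if there is an embedding, and that it \emph{avoids} $\pi$
otherwise. The class of permutations avoiding every member of a set $\Sigma$ is
denoted by $\Av(\Sigma)$.

Permutation Pattern Matching (PPM) asks whether a given \emph{text} $\tau$
contains a given \emph{pattern}~$\pi$. It is NP-complete by a theorem of Bose,
Buss and Lubiw~\cite{BBL}, and fixed-parameter tractable in the size of $\pi$ by
a theorem of Guillemot and Marx~\cite{GM}. We study its restriction to a pair of
classes $\cC$ and $\cD$.

\begin{center}
\fbox{\parbox{0.93\textwidth}{
$(\cC,\cD)$-PPM\\
\begin{tabular}{rl}
\textit{Instance:} & A pattern $\pi\in\cC$ and a text $\tau\in\cD$.\\
\textit{Question:} & Is there an embedding of $\pi$ into $\tau$?
\end{tabular}}}
\end{center}

Guillemot and Vialette~\cite{GV} solved $(\Av(321),\Av(321))$-PPM in polynomial
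time, and Albert, Lackner, Lackner and Vatter~\cite{ALLV} gave a faster
algorithm. The first hardness result for proper classes is due to Jel\'inek and
Kyn\v{c}l~\cite{JK}, whose main theorem states that $(\Av(321),\Av(4321))$-PPM is
NP-complete. They also showed that the pattern class in this theorem is minimal:
patterns from any proper subclass of $\Av(321)$ can be matched in arbitrary texts
in polynomial time.

Jel\'inek, Opler and Pek\'arek extended the hardness to patterns from cyclic grid
classes~\cite{JOP1}. They later proved~\cite{JOP2} that
$(\Av(\sigma),\Av(\sigma))$-PPM is NP-complete for every $\sigma$ of size at
least four outside five symmetry types, in particular for $4231$ and $4312$. That
reduction, however, does not keep the pattern $321$-avoiding.

These results leave open how far the text class in the theorem of Jel\'inek and
Kyn\v{c}l can be restricted. We answer this question for all classes defined by
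one forbidden permutation. The \emph{direct sum} $\alpha\oplus\beta$ is obtained
by placing $\beta$ above and to the right of $\alpha$. Let $I_s$ be the
increasing permutation of size $s$, let $F_s$ be the direct sum of $s$ copies of
$21$, and let $J_s=I_s\oplus21\oplus I_s$.

\begin{theorem}\label{thm-main}
Let $\sigma$ be a permutation. The problem $(\Av(321),\Av(\sigma))$-PPM is
polynomial-time solvable if, for some $s\ge1$, the permutation $\sigma$ is
contained in
\begin{itemize}
\item[(a)] $\rho\oplus321\oplus F_s\oplus321\oplus\rho$ for some
$\rho\in\Av(321)$, or
\item[(b)] one of $J_s\oplus4213\oplus I_s$, \ $J_s\oplus3241\oplus I_s$, \
$I_s\oplus2431\oplus J_s$ and $I_s\oplus4132\oplus J_s$.
\end{itemize}
For every other $\sigma$, the problem is NP-complete.
\end{theorem}

For instance, the problem is polynomial for $\sigma=21\oplus4213$, but
NP-complete for $4213\oplus21$ and for $2143\oplus4213$. It is also NP-complete
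for $25314$, which represents the only symmetry type of size five left open
in~\cite{JOP2}. Our second theorem handles several forbidden permutations at once.

\begin{theorem}\label{thm-four}
Let $\Sigma$ be a set of permutations of size four. The problem
$(\Av(321),\Av(\Sigma))$-PPM is NP-complete if $\Sigma$ is a subset of
$\{4321,4231,4312\}$ or of $\{4321,4231,3421\}$. Otherwise it is polynomial-time
solvable.
\end{theorem}

Section~\ref{sec-hard} contains the hardness reduction. Sections~\ref{sec-a}
and~\ref{sec-b} give the algorithms for the families (a) and (b). In
Section~\ref{sec-dich}, we check that no case is left over and deduce both
theorems.

\section{Hardness for restricted texts}\label{sec-hard}

We prove the following theorem by five versions of one reduction from 3-SAT.

\begin{theorem}\label{thm-hard}
The problem $(\Av(321),\Av(H_i))$-PPM is NP-complete for each of the sets
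\begin{align*}
H_1&=\{4321,\ 4231,\ 3421\}\cup
\{321\oplus\gamma\oplus321:\gamma\in\{231,312,321\}\},\\
H_2&=\{4213\oplus21\},\\
H_3&=\{312\oplus4213,\ 321\oplus4213,\ 51324\},\\
H_4&=\{231\oplus4213,\ 25314\},\\
H_5&=\{2143\oplus4213,\ 42153,\ 42513,\ 52134,\ 52143\}.
\end{align*}
\end{theorem}

As in~\cite{JK}, both permutations are drawn along a staircase and aligned by
long increasing anchors. Staircases whose blocks are direct sums of copies of $1$
and $21$ were used in~\cite{JOP2}. We begin by rewriting 3-SAT in terms of local
monotone operations.

\subsection{Programs}

A \emph{program} is a sequence of operations on a list of bits, starting and
ending with the empty list. The following operations are allowed:
\begin{itemize}
\item \emph{choose}: prepend either $0,1$ or $1,0$ to the list;
\item \emph{insert} a bit equal to $1$, \emph{delete} a bit, or \emph{test} a
bit, which means deleting it and requiring it to be $0$;
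\item \emph{copy}: replace a bit $y$ by $y,y$;
\item replace two adjacent bits $y,z$ by $y\vee z$, or by $y\wedge z$;
\item \emph{switch}: replace two adjacent bits $y,z$ by $y\vee z,\,y$ (first
kind) or by $z,\,y\vee z$ (second kind).
\end{itemize}
The program prescribes each operation and its position. Only the outcomes of the
choose operations are free. The program is \emph{feasible} if some outcomes make
all the tests succeed.

\begin{lemma}\label{lem-program}
A 3-CNF formula can be converted in polynomial time into a program that is
feasible if and only if the formula is satisfiable.
\end{lemma}
\begin{proof}
Using one switch of each kind, we can transform three adjacent bits as follows:
\begin{align*}
(a,y,z)&\to(a,\ y,\ y\wedge z,\ z)\to(a,\ y\wedge z,\ y,\ z)
\to(a,\ y\wedge z,\ y\vee z,\ y)\\
&\to\bigl(a,\ (a\vee(y\wedge z))\wedge(y\vee z),\ y\bigr).
\end{align*}
If $a\ne y$, the result is $(a,z,y)$. Thus $z$ can move leftwards past any bit
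that differs from its own left neighbor.

Let the formula have $m$ clauses. For each variable $x$, choose $m$ times to get
$y_1,\neg y_1,\dots,y_m,\neg y_m$, and replace each pair $\neg y_i,y_{i+1}$ by
its disjunction. This gives $m+1$ bits with no two adjacent zeros. Using copies,
test the conjunction of every two adjacent bits among them. The tests succeed
exactly when the bits alternate, and both alternating sequences can be obtained.
We call these bits the \emph{cable} of $x$, and regard the last one as the value
of~$x$.

For each clause, insert a bit $z=1$ at the right end of the list and move it to
the left end. Inside a cable, $z$ can pass every bit except the first, which we
delete. Each cable has at least two bits when $z$ reaches it. So, for each literal
of the clause, there is a known moment when the left neighbor of $z$ is the
negation of that literal. At that moment, replace $z$ by its conjunction with a
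copy of the neighbor. At the left end, test $z$. This test succeeds exactly when
the clause is satisfied. After the last clause, delete all remaining bits.
\end{proof}

\subsection{Bars}\label{ssec-bars}

Let $Q_j$ be the open unit square with bottom-left corner
$(\lceil j/2\rceil,\lfloor j/2\rfloor)$:
\[
\begin{array}{cccc}
&&Q_4&Q_5\\
&Q_2&Q_3&\\
Q_0&Q_1&&
\end{array}
\]
The squares $Q_{2i-1}$ and $Q_{2i}$ \emph{share} the $x$-coordinate, and $Q_{2i}$
and $Q_{2i+1}$ share the $y$-coordinate. We call $j$ the \emph{level} of $Q_j$,
and the points of a permutation lying in $Q_j$ form its \emph{block}~$j$. We
measure positions inside each square through a fixed increasing bijection
$(0,1)\to\mathbb R$, and call the resulting numbers \emph{times}. A point of $Q_j$
has a \emph{back time}, in the coordinate shared with $Q_{j-1}$, and a \emph{front
time}, in the coordinate shared with $Q_{j+1}$.

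A \emph{bar} $v$ has a level, a time interval $[s_v,e_v]$ with integer ends
$s_v<e_v$, and a type. Bars on the same level must have disjoint intervals, and
bars on adjacent levels must have intervals with disjoint interiors. There is a
\emph{link} from $u$ to $v$ if their levels are adjacent and $e_u=s_v$.

A bar $v$ contributes a set $P_v$ of pattern points and a set $T_v$ of text points
to its level. We describe a point by a pair of labels, giving its back time and
its front time. The labels $-$, $0$ and $+$ stand for $s_v-\frac15$,
$\frac12(s_v+e_v)$ and $e_v+\frac15$, and a single label stands for two equal
ones. To break ties, we add $i/100$ to both times of the $i$th listed point. The
set $P_v$ is $0,0,0$ for a switch and $0,0$ for every other type. The sets $T_v$
are as follows.
\[
\begin{array}{l|l@{\qquad}l|l}
\text{type}&T_v&\text{type}&T_v\\\hline
\text{stop}&0,\ 0&\text{fork}&0,\ (0,+),\ (+,0)\\
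\text{source}&0,\ +&\text{join}&(-,0),\ (0,-),\ 0,\ +\\
\text{sink}&-,\ 0&\text{half-fork}&0,\ 0,\ +\\
\text{wire}&-,\ 0,\ +&\text{first half-join}&-,\ 0,\ 0\\
\text{switch}&-,\ (-,0),\ 0,\ (+,0),\ +&\text{second half-join}&-,\ 0,\ 0,\ +
\end{array}
\]
We also allow the switch with its back and front labels exchanged. Stops, sources
and sinks satisfy $|T_v|=|P_v|$, and we call them \emph{rigid}. Every type has the
following property.
\begin{itemize}
\item[$(*)$] In an increasing subset of $T_v$ of size $|P_v|$, the first point has
no label $+$ and the last point has no label $-$.
\end{itemize}

Put $P=\bigcup_vP_v$ and $T=\bigcup_vT_v$. A \emph{selection} picks an increasing
subset of size $|P_v|$ from each $T_v$. It is \emph{valid} if there is no link from
$u$ to $v$ such that, in the coordinate shared by the two levels, a selected point
of $u$ has label $+$ and a selected point of $v$ has label~$-$.

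\begin{lemma}\label{lem-bars}
Suppose that every non-rigid bar has an incoming link and an outgoing link. Then
the images of the level-preserving embeddings of $P$ into $T$ are exactly the valid
selections.
\end{lemma}
\begin{proof}
Let $u$ and $v$ be on adjacent levels with $e_u\le s_v$. In the shared coordinate,
$P_u$ precedes $P_v$. Also $T_u$ precedes $T_v$, except that if $e_u=s_v$, the
labels $+$ of $u$ come after the labels $-$ of~$v$. Hence a selection gives an
embedding exactly when it is valid. It remains to show that a level-preserving
embedding $f$ maps each $P_v$ into $T_v$.

We prove by induction on $s_v$ that no point of $P_v$ is mapped into an earlier bar
of its level. Let $u$ be the bar just before $v$ on this level. If $u$ is rigid and
a point of $P_v$ is mapped into $T_u$ or earlier, then by induction $T_u$ contains
this image together with all of $f(P_u)$, which is impossible. Otherwise, $u$ has a
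link to a bar $w$. Then $s_w=e_u<s_v$, and so $e_w\le s_v$. By induction and $(*)$,
both times of the image of the last point of $P_w$ are at least $e_u+\frac12$.
Since $P_v$ follows $P_w$ in the shared coordinate, $f(P_v)$ lies beyond $T_u$.

The symmetric argument, using incoming links, shows that no point of $P_v$ is mapped
into a later bar.
\end{proof}

\subsection{The reduction}

Take a program whose list never has more than $w$ bits, and let $h=2w+10$. We
describe versions $1,\dots,5$ of the reduction together. Version~4 uses the levels
$1,\dots,2h+1$, and the other versions use the levels $0,\dots,2h+1$. One extreme
level receives no bars, namely level $0$ in version~2 and level $2h+1$ otherwise.

We create the bars in steps, letting at least one unit of time pass between steps.
Each bit of the current list is represented by an \emph{open} bar, whose end has
not yet been fixed. The levels of any two open bars differ by at least two. They
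decrease along the list in version~2, and increase along it in the other versions.

A \emph{shift} ends an open bar and at the same time opens a wire on an adjacent
level, keeping the distances between open bars at least two. With polynomially many
shifts, we can move the open bars to any levels allowed by these rules. Before each
operation other than choose, we move its operands to the levels specified below,
and all other open bars to distance at least five from level~$h$. Let $t$ be the
current time. The operands end at time $t$ unless stated otherwise.
\begin{itemize}
\item \emph{Insert.} Open a source on level $h$ at time $t$.
\item \emph{Delete or test.} The operand is on level $h+1$. Put a stop or a sink,
respectively, on level $h$ during $[t,t+1]$.
\item \emph{Copy.} The operand is on level $h$. Open wires on levels $h\pm1$ at
time $t$.
\item \emph{Disjunction.} The operands are on levels $h\pm1$. Open a wire on level
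$h$ at time $t$.
\item \emph{Switch.} The operands are on levels $h\pm1$. Put a switch of the
appropriate orientation on level $h$ during $[t,t+1]$, and open wires on levels
$h\pm1$ at time $t+1$.
\item \emph{Conjunction, version 1.} The operands are on levels $h\pm1$. Open a join
on level $h$ at time $t$.
\item \emph{Conjunction, versions 2--5.} One operand is on level $h+1$. The other is
on level $h-2$ and ends at time $t+1$. Put a first half-join $u$ on level $h$ during
$[t,t+1]$ and a wire on level $h-1$ during $[t+1,t+2]$. Open a second half-join $v$
on level $h$ at time $t+2$.
\end{itemize}
The choose operations take place around a level $j_0$ that depends on the version.
All open bars are first moved to distance at least five from $j_0$, on the side
dictated by the order of the list.
\begin{itemize}
\item \emph{Choose, versions 1 and 2.} Let $j_0=h$ and $j_0=2h$, respectively. Put a
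stop on level $j_0+1$ during $[t,t+1]$ and a fork on level $j_0$ during $[t+1,t+2]$.
Open wires on levels $j_0\pm1$ at time $t+2$.
\item \emph{Choose, versions 3, 4 and 5.} Let $(j_0,\varepsilon)$ be $(0,1)$, $(1,1)$
and $(2,-1)$, respectively. Put a stop on level $j_0+\varepsilon$ during $[t,t+1]$, a
half-fork $u$ on level $j_0$ during $[t+1,t+2]$, and a wire on level
$j_0+\varepsilon$ during $[t+2,t+3]$. At time $t+3$, open a half-fork $v$ on level
$j_0$ and a wire on level $j_0+2\varepsilon$.
\end{itemize}
The program ends with the empty list, so the resulting bars satisfy the hypothesis of
Lemma~\ref{lem-bars}.

Next, we \emph{twist} three text points $p\prec q\prec r$ in each of the pairs $u,v$
above.
\begin{itemize}
\item For two half-joins, take the last point of $T_u$ and the first two points of
$T_v$. Change their order in the coordinate shared with level $h+1$ to $r,p,q$.
\item For two half-forks, take the last two points of $T_u$ and the first point of
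$T_v$. Change their order in the coordinate shared with level $j_0-\varepsilon$ to
$q,r,p$.
\end{itemize}
In each case, no bar on the named level meets the open interval $(s_u,e_v)$. The three
points are therefore consecutive in $T$ in the modified coordinate. So the only effect
of a twist is that $r$ becomes inverted with $p$ and $q$ in the first case, and $p$
becomes inverted with $q$ and $r$ in the second. As the blocks of $P$ are increasing,
the level-preserving embeddings now correspond to the valid selections that contain
none of these new inverted pairs. We call such selections \emph{admissible}.

Finally, let $n_0=|T|$. To each level in use, in both $P$ and $T$, we add two
\emph{anchors}. An anchor is an increasing sequence of $2n_0+1$ points, each with equal
back and front times. One anchor comes before all the bars and the other after them.
The anchors occupy pairwise disjoint time intervals, and those of level $j+1$ lie
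between those of level~$j$. In version~2, we nest them in the opposite order. Thus the
innermost anchors belong to the level with no bars. This completes the pattern $\pi$
and the text~$\tau$.

\subsection{Correctness}

\begin{proposition}\label{pro-correct}
The text $\tau$ contains $\pi$ if and only if the program is feasible.
\end{proposition}
\begin{proof}
We first show that $\tau$ contains $\pi$ exactly when an admissible selection exists.
A level-preserving embedding of $P$ into $T$ clearly extends to the anchors.
Conversely, let $f$ embed $\pi$ into $\tau$, and consider an anchor with $i$ anchors
to its left. In $\pi$, at least $i(2n_0+1)+n_0$ points lie to the left of its middle
point. Hence $f$ cannot map this point to the left of the corresponding anchor of
$\tau$, nor, by symmetry, to the right of it. So each middle point is mapped into its
own anchor. A point of $P$ on level $j$ lies in the box spanned by the two middle
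points of level $j$, so it is mapped into $Q_j$. In one coordinate, it also lies
between the middle points of the next pair of anchors in the nesting, so it is not
mapped into an anchor. Thus $f$ restricts to a level-preserving embedding of $P$
into~$T$.

Every bar that represents a bit has exactly one point labeled $+$. Define the
\emph{value} of the bar to be $1$ if this point is selected, and $0$ otherwise. The
selections in the bars created by one step are constrained by the earlier bars only
through the values of the operands. We claim that the values of the new open bars must
be at least a possible result of the operation, and that each possible result can be
attained exactly. We refer to the points of a bar by their positions in the table.

A wire must select $\{2,3\}$ if some incoming link brings a selected label $+$, and it
may select $\{1,2\}$ otherwise. This settles shifts, copies and disjunctions. A source
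has value $1$, a stop imposes no condition, and a sink forces its operand to have
value~$0$.

Consider the switch in the table, with values $y$ and $z$ on levels $h-1$ and $h+1$.
If $y=1$, it must select $\{3,4,5\}$. If $y=0$ and $z=1$, it cannot select point $1$,
and it may select $\{2,3,4\}$. If $y=z=0$, it may select $\{1,2,3\}$. The least
possible values of the new wires are therefore $y\vee z$ and~$y$. The other orientation
is symmetric.

A fork selects $\{1,2\}$ or $\{1,3\}$, and each choice forces exactly one of its two
wires to have value~$1$. In a join, one operand of value $1$ excludes point $1$ and the
other excludes point $2$. So the join can have value $0$ unless both operands have
value~$1$.

Two twisted half-forks $u,v$ cannot both select $\{1,2\}$. They can select $\{1,2\}$
and $\{2,3\}$, or $\{1,3\}$ and $\{1,2\}$, which gives the two outcomes of choose.

Consider two twisted half-joins $u,v$. If both operands have value $1$, then $u$
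selects $\{2,3\}$, and the only option for $v$ is $\{3,4\}$. If the operand on level
$h+1$ has value $0$, they can select $\{1,2\}$ and $\{2,3\}$. If the other operand has
value $0$, they can select $\{2,3\}$ and $\{1,3\}$. This proves the claim.

A successful run of the program thus gives an admissible selection. Conversely, given
an admissible selection, let each choose operation produce bits that are at most the
values of their bars. All other operations are monotone, so by induction every bit is
at most the value of its bar. Hence all the tests succeed.
\end{proof}

\begin{proposition}\label{pro-avoid}
In version $i$, the text $\tau$ avoids every permutation in $H_i$.
\end{proposition}
\begin{proof}
By a \emph{defect} we mean a twisted triple, or the inverted pair of a fork or a join.
Each block of $\tau$ is a direct sum of single points and defects, so it avoids $321$.
Inverted points lie in the same block or in adjacent blocks. Hence, in any copy of
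$321$, either the first two points lie in a defect of an even block, or the last two
lie in a defect of an odd block.

In version~1, all defects are pairs in the even block $h$. So each of the first two
points of a copy of $321$ determines the other. This fails in $4321$, $4231$ and
$3421$. In a copy of $321\oplus\gamma\oplus321$, the copy of $\gamma$ lies in a box
spanned by two points of block $h$. It therefore lies in this block, which avoids
$231$, $312$ and $321$.

In the other versions, every member of $H_i$ contains $4213$. Let $c,b,a,d$ be a copy
of $4213$ in $\tau$, listed from left to right. A defect of two half-joins lies in
block $h$ and is a copy of $231$ with consecutive heights. If it contained $c$ and $b$,
it would contain $d$, although $b$ would be its rightmost point. So the copy $c,b,a$ of
$321$ comes from a defect created by a choose operation.

\emph{Version 2.} The defect is the pair $c,b$ in block $2h$. The height of $d$ is
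between theirs, so $d$ lies in the last block $2h+1$. The points above and to the right
of $d$ also lie in this block, which is increasing. This excludes $4213\oplus21$.

\emph{Version 3.} The points $c,b$ lie in a defect $231$ of block $0$. All points to
the left of $c$ lie in block $0$, which avoids $312$ and $321$. Moreover, the defect is
consecutive from left to right and $b$ is its lowest point. So no point horizontally
between $c$ and $b$ is below $b$, which excludes $51324$.

\emph{Version 4.} The points $b,a$ lie in a defect $312$ of block $1$. There is no
block $0$, so all points below $a$ lie in block $1$, which avoids $231$. Moreover, the
defect has consecutive heights and $b$ is its leftmost point. So no point vertically
between $a$ and $b$ is to the left of $b$, which excludes $25314$.

\emph{Version 5.} The points $c,b$ lie in a defect $312$ of block $2$ with consecutive
heights, so this defect is $c,b,d$. Only $d$ lies vertically between $b$ and $c$, which
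excludes $52134$ and $52143$. All points horizontally between $b$ and $d$ lie in block
$1$, which excludes $42153$ and $42513$. In particular, $a$ lies in block $1$, and the
points below $a$ lie in blocks $0$ and $1$. These are two increasing sequences side by
side, so together they avoid $2143$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-hard}]
The problem is in NP, and the reduction runs in polynomial time. The even blocks of
$\pi$ together form an increasing sequence, and so do the odd blocks, so $\pi$ avoids
$321$. The theorem now follows from Lemma~\ref{lem-program} and
Propositions~\ref{pro-correct} and~\ref{pro-avoid}.
\end{proof}

\section{Texts avoiding a permutation of the first family}\label{sec-a}

The goal of this section is the following theorem.

\begin{theorem}\label{thm-a}
Let $\rho\in\Av(321)$, $s\ge1$ and
$\sigma=\rho\oplus321\oplus F_s\oplus321\oplus\rho$. Then
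$(\Av(321),\Av(\sigma))$-PPM can be solved in polynomial time.
\end{theorem}

After guessing the images of boundedly many points, we can confine each point outside a
certain set $B\subseteq\pi$ to an increasing subset of the text. Such points can be
placed greedily. The set $B$ may be large, but we will show that its points interact
with one another in a tree-like way.

\subsection{Chains, lists and treewidth}\label{ssec-chains}

In all our algorithms, we may assume that $\pi$ has at least three points and is not a
direct sum of two nonempty permutations. Indeed, $\pi_1\oplus\dots\oplus\pi_r$ occurs in
$\tau$ exactly when there are points $z_0\prec\dots\prec z_r$ with half-integer
coordinates such that $\pi_i$ occurs in the box spanned by $z_{i-1}$ and $z_i$. We can
test each summand in each of the $O(|\tau|^4)$ boxes and combine the answers by dynamic
programming.

Every point of such a pattern is inverted with some other point. As $\pi$ avoids $321$,
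it splits into two increasing \emph{chains}: the \emph{upper} points, which are the
left-to-right maxima, and the \emph{lower} points, which are the right-to-left minima.
We will often use the following facts.
\begin{itemize}
\item[(C1)] Let $u$ be upper and $l$ lower. If $l$ is to the left of $u$, then
$l\prec u$. If $l$ is above $u$, then $u\prec l$. Otherwise, they are inverted.
\item[(C2)] An upper point is inverted with the first lower point to its right and with
the highest lower point below it. Symmetrically, a lower point is inverted with the
lowest upper point above it and with the last upper point to its left.
\item[(C3)] For consecutive lower points $l\prec l'$, some upper point is inverted with
both.
\end{itemize}
The first two are immediate. If (C3) failed, a vertical line just to the right of $l$
would split $\pi$ into a direct sum.

A \emph{horizontal run} is a maximal set of points of one chain that are consecutive in
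the left-to-right order of $\pi$. A \emph{vertical run} is defined in the same way for
the bottom-to-top order.

The graph $G_\pi$ of Ahal and Rabinovich~\cite{AR} has the points of $\pi$ as vertices.
We draw an arc from each point to its successor in the left-to-right order, and another
to its successor in the bottom-to-top order. Directions are ignored when we speak of
connectivity or treewidth. A map into $\tau$ \emph{respects} an arc from $p$ to $q$ if
the image of $q$ is strictly to the right of, or respectively above, the image of~$p$.
The embeddings are the maps respecting all arcs. We will also give each point $p$ a
\emph{list} $D(p)\subseteq\tau$ of permitted images, which turns PPM into a constraint
satisfaction problem on $G_\pi$; see~\cite{BKM}.

The \emph{$k$-track} consists of increasing sequences of $k$ points in each of the
squares $Q_1,\dots,Q_k$, where any two consecutive sequences alternate in their shared
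coordinate, starting with the one on the smaller level. We need two results of Jel\'inek
and Kyn\v{c}l.

\begin{theorem}[{\cite[Section 3]{JK}}]\label{thm-JK}
Let $\rho\in\Av(321)$ have size $k$. Then $\rho$ is contained in the $k$-track, and the
graphs $G_\pi$ with $\pi\in\Av(321,\rho)$ have bounded treewidth.
\end{theorem}

By the standard algorithm for constraint graphs of bounded treewidth~\cite{Freuder}, a
pattern from $\Av(321,\rho)$ can therefore be matched in polynomial time, with arbitrary
lists.

\subsection{Increasing lists and contractions}\label{ssec-lists}

Suppose that every point outside a set $B\subseteq\pi$ has an increasing list. For
$B\ne\emptyset$, consider a partition of $\pi$ into \emph{cells} $V_b$, $b\in B$, such
that $V_b$ contains $b$ and is connected in $G_\pi$. Contracting the cells gives a graph
on $B$, which we call a \emph{$B$-contraction}.

\begin{proposition}\label{pro-dp}
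Fix $w$. Suppose that $B\ne\emptyset$, that $G_\pi[B]$ has at most $w$ components, and
that every $B$-contraction has treewidth at most $w$. Then we can decide in polynomial
time whether there is an embedding that obeys the lists.
\end{proposition}

The proof combines the greedy propagation of~\cite{ALLV}, which rests on the lattice of
embeddings from~\cite{AABRSW}, with a decomposition of the unknown solution into cells.
The second idea is modeled on the use of Voronoi diagrams by Marx and
Pilipczuk~\cite{MP}.

For $p\notin B$, order $D(p)$ by $\prec$ and add a new largest element $\top$. An
\emph{assignment} $a$ on $A\subseteq B$ picks $a(b)\in D(b)$ for each $b\in A$. A map $g$
with $g(p)\in D(p)\cup\{\top\}$ for all $p\notin B$ is \emph{closed for $a$} if the
following holds for each arc from $A\cup(\pi\setminus B)$ to a point $q\notin B$: either
$g(q)=\top$, or neither end has value $\top$ and $a\cup g$ respects the arc.

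Each condition bounds $g(q)$ from below, either by a constant or by a nondecreasing
function of one other value $g(p)$. Hence there is a least closed map $g_a$, which we can
compute in polynomial time by raising values until all conditions hold. Extending $a$ can
only increase $g_a$. Moreover, the pointwise maximum of $g_a$ and $g_{a'}$ is closed for
$a\cup a'$, so
\begin{equation}\label{eq-max}
g_{a\cup a'}=\max(g_a,g_{a'})
\end{equation}
whenever $a$ and $a'$ agree on their common domain.

Let $\partial A$ be the set of points outside $B$ with an arc into $A$. An assignment $a$
on $A$ is \emph{consistent} if $g_a$ never equals $\top$ and $a\cup g_a$ respects all arcs
from $A\cup\partial A$ to $A$. Restrictions of consistent assignments are consistent. An
embedding obeying the lists exists if and only if there is a consistent assignment on~$B$.
In particular, the case $B=\emptyset$ is solvable in polynomial time.

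\begin{lemma}\label{lem-cells}
Let $e$ be an assignment on $B\neq\emptyset$, and write $g_b$ for $g_{e|\{b\}}$. There is a
partition into cells such that $g_e=g_b$ on $V_b\setminus\{b\}$ for every $b\in B$.
\end{lemma}
\begin{proof}
For $p\notin B$, let $R(p)=\{b\in B:g_b(p)=g_e(p)\}$. This set is nonempty
by~\eqref{eq-max}. Start with $V_b=\{b\}$. As long as some uncovered point $p$ is adjacent
to a cell $V_b$ with $b\in R(p)$, add $p$ to this cell.

Suppose that some points stay uncovered, and choose one, $v$, for which $R=R(v)$ is minimal
under inclusion. Let $K$ be the component of $v$ in the subgraph induced by the points
$p\notin B$ with $R(p)\subseteq R$. Every uncovered $p\in K$ has $R(p)=R$. Such a point is
adjacent neither to a covered point of $K$ nor to a point of $R$, since otherwise the
process would continue. Hence all of $K$ is uncovered, and every neighbor $q$ of $K$ either
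lies in $B\setminus R$ or satisfies $R(q)\not\subseteq R$. As $G_\pi$ is connected, there is
such a neighbor, and so $B\setminus R\ne\emptyset$.

Let $e'$ be the restriction of $e$ to $B\setminus R$. By~\eqref{eq-max}, we have
$g_{e'}<g_e$ on $K$, and $g_{e'}=g_e$ on the neighbors of $K$ outside $B$. So the map equal
to $g_{e'}$ on $K$ and to $g_e$ elsewhere is closed for $e$. This contradicts the minimality
of~$g_e$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro-dp}]
A \emph{state} is a triple $(S,X,a)$, where $S\subseteq B$ has at most $w+1$ points, $X$ is
a union of components of $G_\pi[B\setminus S]$, and $a$ is a consistent assignment on $S$.
Write $Y=B\setminus(S\cup X)$. Since $G_\pi$ has maximum degree at most four,
$G_\pi[B\setminus S]$ has boundedly many components, and there are polynomially many states.

We mark $(\emptyset,\emptyset,\emptyset)$ if it is a state, and then apply the following
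rules exhaustively. All the triples involved are required to be states.
\begin{enumerate}
\item If $(S,X,a)$ is marked, $b\in Y$, and $a'$ extends $a$ to $b$ with $g_{a'}=g_a$ on
$\partial X$, mark $(S\cup\{b\},X,a')$.
\item If $b\in X$, the state $(S\cup\{b\},X\setminus\{b\},a')$ is marked, and $a=a'|S$
satisfies $g_{a'}=g_a$ on $\partial Y$, mark $(S,X,a)$.
\item If $(S,X_1,a)$ and $(S,X_2,a)$ are marked and $X_1\cap X_2=\emptyset$, mark
$(S,X_1\cup X_2,a)$.
\end{enumerate}
We accept if $(\emptyset,B,\emptyset)$ gets marked.

For soundness, we show that for each marked state, $a$ extends to a consistent assignment
$e$ on $S\cup X$ with $g_e=g_a$ on $\partial Y$. Rule~2 clearly preserves this. For rule~1,
take $e\cup a'$. No arc joins $b$ to $X$. By~\eqref{eq-max}, the map $g_{e\cup a'}$ equals
$g_e$ on $\partial X$, equals $g_{a'}$ on $\partial Y\supseteq\partial\{b\}$, and equals one
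of the two at every other point. So all arcs into $X$, $b$ and $S$ are respected. For rule~3,
take the union of the two extensions $e_1$ and $e_2$. No arc joins $X_1$ to $X_2$. The map
$g_{e_1\cup e_2}$ equals $g_{e_i}$ on $\partial X_i$ and equals $g_a$ on
$\partial(B\setminus(S\cup X_1\cup X_2))$, and we conclude in the same way.

For completeness, let $e$ be a consistent assignment on $B$, and let $M$ be the
$B$-contraction given by Lemma~\ref{lem-cells}. Suppose that $B$ is partitioned into $X,S,Y$
with no edge of $M$ between $X$ and~$Y$. Define $g$ to be $g_e$ on the cells of $X\cup S$ and
$g_{e|S}$ on the cells of $S\cup Y$. The two definitions agree on the cells of $S$. Every arc
lies within one of these two unions of cells, so $g$ is closed for $e|(X\cup S)$. It follows
that
\begin{equation}\label{eq-sep}
g_{e|(X\cup S)}=g_{e|S}\ \text{ on }\partial Y,\quad\text{and symmetrically}\quad
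g_{e|(Y\cup S)}=g_{e|S}\ \text{ on }\partial X.
\end{equation}
Take a nice tree decomposition of $M$ of width at most $w$, with empty bags at the root and
the leaves. To a node with bag $S$, associate the set $X$ of the vertices outside $S$ that
appear below it. Since $M$ contains $G_\pi[B]$, the triple $(S,X,e|S)$ is a state.
By~\eqref{eq-sep}, rules 1, 2 and 3 apply at the introduce, forget and join nodes,
respectively. So the state of the root gets marked.
\end{proof}

\subsection{Layers of the pattern}\label{ssec-layers}

Add a point $\infty$ above and to the right of $\pi$, and regard it as the last point of both
chains. Define a graph $G^+$ on $\pi\cup\{\infty\}$ as follows. Join the consecutive points of
each chain. Join each $p\in\pi$ to the first point of the other chain to the right of $p$, and
to the first point of the other chain above~$p$. Then $G^+$ contains $G_\pi$, and every run
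lies in the neighborhood of a single vertex.

For $p\in\pi$, let $\varphi(p)$ be the first point $q$ of the other chain with $p\prec q$, and
put $\varphi(\infty)=\infty$. By (C1), $p$ is adjacent to $\varphi(p)$ in $G^+$. The
\emph{depth} $\delta(p)$ is the least $t$ with $\varphi^t(p)=\infty$. Let $N_t$ be the set of
vertices of depth~$t$.

\begin{lemma}\label{lem-layers}
The following statements hold.
\begin{itemize}
\item[(i)] The graph $G^+$ is planar.
\item[(ii)] If $p\prec q$, then $\delta(p)\ge\delta(q)$, with strict inequality if their chains
differ. The depths of inverted points differ by at most one, and the depths of adjacent vertices
of $G^+$ by at most two. In particular, $\delta(p)\ge\delta(q)+2$ implies $p\prec q$.
\item[(iii)] If $|\varphi^k(N_t)|\ge2k$, then the points of $\pi$ with depths in $[t-k,t]$
contain the $k$-track.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Draw the chains along two meridians of a sphere, ending at the pole $\infty$. Draw the edges
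between the chains that come from the left-to-right order on one side, and those from the
bottom-to-top order on the other. Two edges $ul$ and $u'l'$ on the same side need to cross only
if $u\prec u'$ and $l'\prec l$, up to exchanging their names. Since $ul$ is an edge, $l'$ then
comes before $u$ in the relevant order. Thus $u$ lies between $l'$ and $u'$, and $u'l'$ is not an
edge.

(ii) The map $\varphi$ is nondecreasing on each chain, so the depth is nonincreasing along each
chain. If $p\prec q$ lie in different chains, then $\varphi(p)\preceq q$. If $p$ and $q$ are
inverted, then $q\prec\varphi(p)$. If $q$ is the successor of $p$ in its chain, then
$q\preceq\varphi^2(p)$. By (C2), every other edge joins inverted points or joins some $p$ to
$\varphi(p)$. All the claims follow.

(iii) Necessarily $t>k$. Choose $p_1\prec\dots\prec p_k$ in $N_t$, all in one chain and with
distinct images under $\varphi^k$. For $0\le j\le k$, let
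$A_j=\{\varphi^j(p_1),\dots,\varphi^j(p_k)\}$. Suppose that $j<k$ and $A_j$ is upper. Then
$\varphi$ maps each point of $A_j$ to the next lower point above it, and it is injective on $A_j$.
So $A_j$ and $A_{j+1}$ alternate from bottom to top, starting with $A_j$. By (ii) and (C1),
$A_{j+1}$ lies to the right of $A_j$. The case of lower $A_j$ is symmetric. By (ii), $A_{j'}$ lies
above and to the right of $A_j$ for $j'\ge j+2$. Omitting $A_0$ or $A_k$, so that the first
remaining set is lower, leaves the $k$-track.
\end{proof}

Fix a nonempty $\rho\in\Av(321)$ of size $k$, and suppose that $\pi$ contains $\rho$. Let $\alpha$
be the largest integer such that the points of depth at least $\alpha$ contain $\rho$. Let $\beta$
be the smallest integer such that the points of $\pi$ of depth at most $\beta$ contain $\rho$. Call
$p$ \emph{central} if $\beta+3\le\delta(p)\le\alpha-3$.

\begin{lemma}\label{lem-tw}
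Let $B$ be the union of the non-central points of $\pi$ and at most four runs. Then $G_\pi[B]$ has
at most eight components, and the treewidth of every $B$-contraction is bounded in terms of~$\rho$.
\end{lemma}
\begin{proof}
The set of points of depth at least $\alpha-2$ is closed downwards under $\prec$. So it consists of
the points weakly to the left of its last upper point and the points weakly below its last lower
point, and it has at most two components. The same holds for the points of depth at most $\beta+2$,
and each run is connected. This proves the first claim.

Call a point of $\pi$ \emph{remote} if its depth is greater than $\alpha$ or smaller than $\beta$.
The remote points form the union of a downward closed set and an upward closed set, both avoiding
$\rho$. So they avoid $\rho\oplus\rho$. By Theorem~\ref{thm-JK}, they induce in $G_\pi$ a subgraph
of treewidth less than some $q=q(\rho)$. No remote point is adjacent to a central point, so the cell
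of a remote point is always a singleton.

We claim that the non-remote points of $B$ are covered by $m$ balls of radius $m$ in $G^+$, where $m$
depends only on $k$. Each run lies in a ball of radius one. By Lemma~\ref{lem-layers}(iii) and
Theorem~\ref{thm-JK},
\[
|\varphi^k(N_t)|<2k\qquad\text{whenever }t\le\beta-1\text{ or }t\ge\alpha+k+1.
\]
A point with depth in $[\beta,\beta+2]$ is within distance $k+3$ of $\varphi^k(N_{\beta-1})$. Now let
$p$ have depth in $[\alpha-2,\alpha]$. If $p$ is upper, move to the first lower point to its right;
if $p$ is lower, move to the first upper point above it. Unless we have reached the first point of a
chain, move on to its predecessor $p'$ in the chain. Then $p'\prec p$, and
$1\le\delta(p')-\delta(p)\le3$. After at most $k+3$ such rounds, we reach the first point of a chain,
or a point of $N_t$ with $\alpha+k+1\le t\le\alpha+k+3$. In the latter case, $k$ further steps lead to
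$\varphi^k(N_t)$. This proves the claim.

We finish with a grid argument of the kind used in~\cite{DFHT}. By the grid minor theorem~\cite{RS}, a
$B$-contraction of sufficiently large treewidth has an $r\times r$ grid minor, with $r$ as large as we
wish. This gives a grid minor of $G_\pi$ whose branch sets are unions of cells. Extend the branch sets
to a partition of $G^+$ into connected sets, and contract them. We obtain a planar graph with a spanning
$r\times r$ grid. The grid is a subdivision of a $3$-connected graph, so its faces do not depend on the
drawing. Hence every edge at a vertex off the boundary of the grid stays within one square of the grid.

For large $r$, we can choose $m+1$ subgrids of size $q\times q$, separated from each other and from the
boundary by more than $2m$ rows or columns. A ball of radius $m$ meets at most one of them. So the branch
sets of some subgrid contain no non-remote point of $B$. Its original branch sets are then unions of cells
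of remote points, and so they consist of remote points. The $q\times q$ grid has treewidth $q$, which
contradicts the choice of~$q$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-a}}

We may assume that $\rho$ is nonempty and, by Theorem~\ref{thm-JK}, that $\pi$ contains $\rho$. Fix a copy
of $\rho$ at depths at least $\alpha$ and a copy at depths at most $\beta$. By Lemma~\ref{lem-layers}(ii),
every central point, and every point inverted with a central point, lies between these two copies in the
order $\prec$.

Suppose that $f$ is an embedding of $\pi$ into $\tau$. We construct lists obeyed by $f$ that are increasing
for all central points outside at most four runs. We may assume that central points exist. Let $Z$ be the
set of text points lying between the images of the two copies of $\rho$ in the order $\prec$. Then $Z$ avoids
$321\oplus F_s\oplus321$.

Let $u_1\prec\dots\prec u_m$ be the central upper points. Let $a$ be the largest index such that
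$Z^-=\{z\in Z:z\prec f(u_a)\}$ avoids $321$, or let $a=0$ if there is none. If $a<m$, put $b_0=a+1$. Then, for
$t=1,\dots,s$, let $b_t>b_{t-1}$ be the least index such that the box spanned by $f(u_{b_{t-1}})$ and
$f(u_{b_t})$ contains an inverted pair of $\tau$. Stop if there is no such index. We give the list
$\{f(u_i)\}$ to each $u_i$ whose index is $a$, $m$, some $b_t$, or some $b_t-1$. There are three cases for
the other indices.

\emph{Case 1: $i<a$.} Suppose that $u_i$ is not in the horizontal run of $u_a$. Then the first lower point
$l$ to the right of $u_i$ satisfies $l\prec u_a$, and it is inverted with $u_i$. So $f(u_i)$ is the top point
of an inverted pair in $Z^-$. Such top points form an increasing set, as $Z^-$ avoids $321$. We take this set
as the list.

\emph{Case 2: $b_s$ is defined and $i>b_s$.} The points $z\in Z$ with $z\prec f(u_{b_s})$ contain
$321\oplus F_s$. Hence $Z^+=\{z\in Z:f(u_{b_s})\prec z\}$ avoids $321$. Suppose that $u_i$ is not in the
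vertical run of $u_{b_s}$. Then the highest lower point below $u_i$ is inverted with $u_i$ and is mapped into
$Z^+$. We take as the list the top points of the inverted pairs in~$Z^+$.

\emph{Case 3: all other indices.} Here $f(u_i)$ lies in the box spanned by $f(u_{b_{t-1}})$ and
$f(u_{b_t-1})$ for some $t$, or the process stopped with some $t<s$ and $f(u_i)$ lies in the box spanned by
$f(u_{b_t})$ and $f(u_m)$. The text points in this box form an increasing set, which we take as the list.

We treat the central lower points in the same way, exchanging the two coordinates. Let $B$ consist of the
non-central points and the at most four exceptional runs, and give the points of $B$ the list~$\tau$.

The set $B$ and the lists are determined by boundedly many indices and text points. The algorithm tries all
the polynomially many possibilities, discards those in which a list outside $B$ is not increasing, and solves
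the others by Proposition~\ref{pro-dp} and Lemma~\ref{lem-tw}. It accepts exactly when $\tau$
contains~$\pi$.\qed

\section{Texts avoiding a permutation of the second family}\label{sec-b}

\begin{theorem}\label{thm-b}
Let $s\ge1$ and $\sigma=J_s\oplus4213\oplus I_s$. Then $(\Av(321),\Av(\sigma))$-PPM can be solved in
polynomial time.
\end{theorem}

This time, only the lower points will receive increasing lists. We split off a part of the pattern of bounded
treewidth, and show that the rest can be matched by arc consistency followed by a greedy choice, in the spirit
of Jeavons and Cooper~\cite{JC}.

We keep the assumptions of Section~\ref{ssec-chains} and the map $\varphi$. By Theorem~\ref{thm-JK}, we may
assume that $\pi$ contains $F_{3s+3}$. Throughout the analysis, $f$ is an embedding of $\pi$ into~$\tau$.

\subsection{Pinned points}

We define several points of $\pi$.
\begin{itemize}
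\item Let $\bar u$ and $\bar l$ be the $s$th points from the end of the upper and the lower chain.
\item Let $u^*$ and $l^*$ be the first upper point and the first lower point whose image under $f$ lies above
and to the right of a copy of $J_s$ in $\tau$. Put $u^\dagger=\varphi(l^*)$.
\item Let $l^\circ$ be the last lower point to the left of $u^\dagger$. Let $u^\circ$ be the highest upper point
below $l^\circ$, if there is one.
\item Let $l^\sharp$ be the first lower point that is to the right of $\bar u$ and above all the upper points
lying below $\bar l$. The last lower point has both properties.
\end{itemize}
Consider the inverted pairs of a copy of $F_{3s+3}$ in $\pi$. The first $2s+1$ of them contain $J_s$. So $u^*$ and
$l^*$ come no later than pair $2s+2$, and $\varphi(u^*)$ and $u^\dagger$ come no later than pair $2s+3$. The point
$\bar l$ comes no earlier than pair $2s+4$. In particular, $u^\dagger$ is below $\bar l$.

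We declare the following points \emph{pinned}, whenever they exist:
\begin{itemize}
\item the first $s$ and the last $s+1$ points of each chain;
\item $u^*$ and $l^*$, each with the $s+1$ points preceding it in its chain;
\item both ends of each vertical run that contains a lower point $l\prec l^*$;
\item $\varphi(u^*)$, $u^\dagger$, $l^\circ$, $u^\circ$, and the first lower point to the right of $u^\circ$;
\item $l^\sharp$ and the lower point preceding it.
\end{itemize}
Two unpinned points are in the same \emph{column} if no pinned point lies horizontally between them, and in the
same \emph{row} if none lies vertically between them. A \emph{segment} is a maximal interval of unpinned points
in the lower chain. Two lower points in a common row or column belong to the same segment. An unpinned lower
point is \emph{early} if it precedes $l^*$, and \emph{late} otherwise. The row of an early point contains no upper
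point, since the ends of its vertical run are pinned.

\begin{lemma}\label{lem-pins}
The number of pinned points is bounded in terms of $s$. The unpinned upper points preceding $u^*$ lie between two
pinned upper points whose images span a box in which $\tau$ is increasing. The same holds for the early points and
two pinned lower points.
\end{lemma}
\begin{proof}
Suppose that the lower points preceding $l^*$ meet $2s+2$ vertical runs $R_1,\dots,R_{2s+2}$, listed upwards. The
top point of $R_{s+1}$ is inverted with the point just above it. Add an upper point vertically between $R_i$ and
$R_{i+1}$ for each $i\le s$, and a point from each of $R_{s+2},\dots,R_{2s+1}$. This gives a copy of $J_s$ below and
to the left of $R_{2s+2}$, contrary to the choice of $l^*$. The first claim follows.

Let $u_1,u_2,\dots$ be the upper chain, with $u^*=u_p$. The unpinned points preceding $u^*$ lie between $u_s$ and
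$u_{p-s-1}$. An inverted pair in the box spanned by their images, together with the images of $u_1,\dots,u_s$ and
$u_{p-s-1},\dots,u_{p-2}$, would form a copy of $J_s$ below and to the left of $f(u_{p-1})$. This contradicts the
choice of $u^*$. The proof for the lower chain is the same.
\end{proof}

Let $W$ consist of the unpinned points to the left of $u^\circ$, the unpinned lower points $l$ with
$l^*\prec l\prec l^\circ$, and the unpinned lower points $l$ with $l^\sharp\prec l$. If $u^\circ$ does not exist,
the first group is empty. Each segment is either contained in $W$ or disjoint from it.

\begin{lemma}\label{lem-W}
The set $W$ avoids $F_{2s+3}$. Every unpinned point in the same row or column as a point of $W$ belongs to~$W$.
\end{lemma}
\begin{proof}
The upper points of $W$ are to the left of $l^\circ$, hence of $u^\dagger$, and hence of $l^*$. In a copy of
$F_{2s+3}$ in $W$, the lower point of pair $2s+2$ would thus precede $l^*$. It would also lie above and to the right
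of a copy of $J_s$, which is impossible.

Now let $p\in W$, and let $q$ be in the same row or column. If both are lower, they lie in one segment and we are
done. So assume that at least one of them is upper.

Suppose that $p$ is to the left of $u^\circ$, so that $p\prec u^\circ$. If $q$ is in the same column, or if $q$ is upper
and in the same row, then $q$ is to the left of $u^\circ$ as well. Otherwise, $q$ is a lower point in the row of the
upper point $p$. Then $q$ is late and below $u^\circ$, so $l^*\prec q\prec l^\circ$.

Suppose that $p$ is lower and $l^*\prec p\prec l^\circ$. No upper point lies horizontally between $l^*$ and $l^\circ$.
So $q$ is in the row of $p$. It is then below $l^\circ$, and hence to the left of $u^\circ$.

Finally, suppose that $p$ is lower and $l^\sharp\prec p$. All unpinned upper points are to the left of $l^\sharp$, and
no upper point is both above $l^\sharp$ and below $\bar l$. Since $p\prec\bar l$, the point $q$ cannot exist.
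\end{proof}

For an unpinned lower point $l$, let $z\prec l\prec z'$ be the nearest pinned lower points. Consider the text points in
the box spanned by $f(z)$ and $f(z')$, and let $\Lambda(l)$ be the set of their right-to-left minima. This set is
increasing, and it depends only on the segment of~$l$.

\begin{lemma}\label{lem-minima}
Every unpinned lower point $l\notin W$ satisfies $f(l)\in\Lambda(l)$.
\end{lemma}
\begin{proof}
For early points, this follows from Lemma~\ref{lem-pins}. Let $l$ be late. Then $l$ is to the right of $u^\dagger$, and
$l^*\preceq z\prec z'\prec l^\sharp$. Suppose that a text point $a$ of the box lies below and to the right of $f(l)$. Let
$l'$ be the last lower point whose image is to the left of $a$, and let $l''$ be the next lower point. Thus
$l\preceq l'\prec l''\preceq z'$. Let $u$ be the first upper point that is above $l''$ and satisfies
$u^\dagger\preceq u$. By (C3), and because $u^\dagger$ is to the left of $l$, the point $u$ is to the left of $l'$. So
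$f(u),f(l'),a,f(l'')$ is a copy of $4213$. It lies above and to the right of $f(l^*)$, and hence of a copy of~$J_s$.

Since $l''\prec l^\sharp$, there are two possibilities. If $l''$ is to the left of $\bar u$, then the images of the last
$s$ upper points complete a copy of $\sigma$. Otherwise, some upper point is above $l''$ and below $\bar l$. As
$u^\dagger$ is also below $\bar l$, so is $u$. Then the images of the last $s$ lower points complete a copy of $\sigma$.
Both cases are impossible.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-b}}

The algorithm tries all choices of $u^*$, $l^*$ and the images of the pinned points, skipping those that exceed the bound
of Lemma~\ref{lem-pins}. For each choice, it attempts to construct a map $g$ as described below, and it accepts if $g$ is
an embedding. We show that the choice corresponding to $f$ succeeds.

For a pinned point $p$, let $D_0(p)=\{f(p)\}$. For an unpinned point $p$, let $D_0(p)$ consist of the text points whose
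position relative to the image of each pinned point $z$ is the same as the position of $p$ relative to $z$. For an unpinned
lower point $l\notin W$, we further intersect this list with $\Lambda(l)$.

Call images of two pattern points \emph{compatible} if they have the same relative position as the pattern points. For two
consecutive upper points $u\prec u'$, we additionally require \emph{room} between the images. This means that the lower
points lying horizontally between $u$ and $u'$ can be mapped into their lists $D_0$, horizontally between the two images
and in the correct left-to-right order. Room can be tested greedily.

Starting from the lists $D_0$, repeatedly delete any candidate that has no compatible candidate in the list of some other
point. Call the resulting lists $D$. By Lemma~\ref{lem-minima}, we have $f(p)\in D(p)$ for every $p$, so no list is empty.
Define $g$ as follows.
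\begin{itemize}
\item Pinned points receive their guessed images.
\item The upper points are processed from the last to the first. If $u'$ is the successor of $u$, then $g(u)$ is the
leftmost point of $D(u)$ compatible with $g(u')$.
\item Each early point outside $W$ lies horizontally between two consecutive upper points. These early points are placed as
the room between the corresponding images allows.
\item Each late point $l\notin W$ receives the least point of the increasing list $D(l)$.
\end{itemize}
At the very end, we redefine $g$ on $W$ to be an embedding of $W$ obeying the lists $D_0$. One exists, and we can find it in
polynomial time by Lemma~\ref{lem-W} and Theorem~\ref{thm-JK}. In what follows, $g$ denotes the map before this last change.

The lists enforce the left-to-right order of any two points that are not in a common column, and the bottom-to-top order of
any two points that are not in a common row. By Lemma~\ref{lem-W}, it remains to check the order within the columns and rows
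disjoint from~$W$.

The upper chain is mapped to an increasing sequence. So is an early segment, whose images lie in $\Lambda(l)$ in the correct
left-to-right order. Now let $l$ be late, and let $p$ be an upper or late point to the right of $l$ or above $l$. Some point
of $D(l)$ is compatible with $g(p)$, so the least point $g(l)$ is to the left of $g(p)$ or below $g(p)$, respectively. Early
points have the correct left-to-right order with respect to upper points by construction, and they share no row with them. Two
cases remain.

\medskip
\emph{Case 1: an upper point $u$ is to the left of a late point $l$ in the same column.} We may assume that $u$ is the last
upper point to the left of $l$. Let $u'$ be its successor, and put $b=g(u)$ and $d=g(u')$. Suppose that $b$ is not to the left
of $g(l)$. A point $c\in D(u)$ compatible with $g(l)$ is then to the left of $b$. By the choice of $b$, the point $c$ is not
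compatible with $d$. There is room between $c$ and $d$, since there is room between $b$ and $d$. So $c$ is above~$d$.

Let $l'$ be the first lower point to the right of $u$. It lies in the segment of $l$, and it is inverted with $u$ by (C2). Its
increasing list $D_0(l')$ has a point horizontally between $b$ and $d$, because there is room. It also has a point below and to
the right of $b$, because $b$ was not deleted. The smaller of the two, $a$, has both properties. Thus $c,b,a,d$ is a copy of
$4213$. It lies above and to the right of $f(l^*)$, since $u$ is to the right of $l^*$ and $l'$ is above $l^*$. It lies below
and to the left of $f(\bar u)$, since the last $s+1$ upper points are pinned. So $\tau$ contains $\sigma$, a contradiction.

\medskip
\emph{Case 2: an upper point $u$ is below a late point $l$ in the same row.} Put $c=g(u)$ and $d=g(l)$, and suppose that $c$ is
not below $d$. Choose $b\in D(u)$ compatible with $d$. Then $b\prec d$, and $b$ is below $c$. If $b\prec c$, then $b$ is
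compatible with the image of the next upper point, contrary to the choice of $c$. So $b$ is to the right of $c$. In particular,
$D(u)$ is not increasing, and Lemma~\ref{lem-pins} gives $u^*\prec u$.

Let $l'$ be the highest lower point below $u$. The pinned point $\varphi(u^*)$ is below $l$, and hence below $u$. So $l'$ is above
$u^*$. Moreover, $l'$ either lies in the segment of $l$ or is the pinned point just before this segment. Thus $D(l')\cup D(l)$ is
increasing. Choose $a\in D(l')$ compatible with $b$. By (C2), it lies below and to the right of $b$. It is then below $d$, so
$a\prec d$. Thus $c,b,a,d$ is a copy of $4213$. It lies above and to the right of $f(u^*)$. It also lies below and to the left of
$f(\bar l)$, since $u\prec l\prec\bar l$. Again $\tau$ contains $\sigma$, a contradiction.

\medskip
Hence the final map is an embedding.\qed

\section{The two dichotomies}\label{sec-dich}

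The class $\Av(321)$ is invariant under inversion and under rotation by $180$ degrees. These operations and their composition
preserve the complexity of our problems, and we call them \emph{symmetries} in this section. The images of $4213$ under the
symmetries are $3241$, $2431$ and $4132$, and the inverse of $3421$ is $4312$.

\subsection{Proof of Theorem~\ref{thm-main}}

The polynomial cases follow from Theorems~\ref{thm-a} and~\ref{thm-b} by symmetry. If $\sigma$ or one of its symmetric images
contains a member of some $H_i$, the problem is NP-complete by Theorem~\ref{thm-hard}. Assume that this is not the case. We show
that $\sigma$ falls under (a) or (b).

The permutations of size four with at least five inverted pairs are $4321$, $4231$, $3421$ and $4312$, and $\sigma$ avoids all of
them. So a point outside a copy $c,b,a$ of $321$ is inverted with at most one point of the copy. A point inverted with $b$ is also
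inverted with $c$ or $a$. Hence every other point $p$ satisfies $p\prec b$ or $b\prec p$.

Suppose first that $\sigma$ has a copy $c,b,a,d$ of $4213$, possibly after applying a symmetry. Let $p$ be another point. If
$p\prec b$, then $p$ is to the left of $c$, as $\sigma$ avoids $51324$, and below $a$, as $\sigma$ avoids $25314$. If $b\prec p$,
then $p$ is to the right of $a$, as $\sigma$ avoids $42513$. It is then above $c$, as $\sigma$ avoids $52134$ and $52143$, and to
the right of $d$, as $\sigma$ avoids $42153$. Therefore $\sigma=\mu\oplus4213\oplus\nu$ for some possibly empty $\mu$ and $\nu$.
Here $\nu$ avoids $21$, and $\mu$ avoids $231$, $312$, $321$ and $2143$. So $\nu$ is increasing and $\mu$ has at most one inverted
pair, which gives~(b).

Now suppose that $\sigma$ avoids $4213$, $3241$, $2431$ and $4132$. These are exactly the permutations formed by a copy of $321$ and
a point inverted with just one of its points. So every copy of $321$ is a direct summand of $\sigma$, and all other indecomposable
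summands avoid $321$. If there are at least two copies, the part between the first and the last avoids $231$, $312$ and $321$, so it
is contained in some $F_s$. Whatever the number of copies, we obtain~(a).\qed

\subsection{Proof of Theorem~\ref{thm-four}}

Hardness follows from Theorem~\ref{thm-hard} for $H_1$ and by inversion. By Theorem~\ref{thm-main}, the problem is polynomial if
$\Sigma$ has a member other than $4321$, $4231$, $3421$ and $4312$. It remains to give an algorithm for texts avoiding both $4312$
and $3421$.

Let $\pi$ be as in Section~\ref{ssec-chains}. Call a point a \emph{leaf} if it is inverted with exactly one point. An upper point that
is not a leaf must be mapped to a left-to-right maximum of $\tau$, as otherwise $\tau$ contains $4312$. Likewise, a lower point that is
not a leaf must be mapped to a right-to-left minimum. So all points except the leaves have increasing lists.

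No two leaves are inverted, since they would form a direct summand. Let $z_1\prec\dots\prec z_m$ be the leaves, and let $S_i$ consist of
$z_i$ and the point inverted with it. For $0\le i\le m$, let $P_i$ be the set of points $p$ satisfying neither $p\prec z_i$ nor
$z_{i+1}\prec p$, where a condition involving $z_0$ or $z_{m+1}$ is omitted. The sets containing a given point form a nonempty interval of
$P_0,\dots,P_m$, and $P_{i-1}\cap P_i=S_i$. If two points lie in no common $P_i$, then a leaf lies in the box they span, so they are not
adjacent in $G_\pi$. Hence embeddings of the sets $P_i$ that agree on the sets $S_i$ combine into an embedding of~$\pi$.

The only leaves in $P_i$ are $z_i$ and $z_{i+1}$. Once the images of $S_i\cup S_{i+1}$ are fixed, all lists in $P_i$ are increasing, and we
can test for an embedding as in the case $B=\emptyset$ of Section~\ref{ssec-lists}. Dynamic programming over $i$ now solves the problem in
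polynomial time.\qed

\section{Final remarks and open problems}

Together with Theorem~\ref{thm-JK}, Theorem~\ref{thm-main} determines the complexity of $(\cC,\Av(\sigma))$-PPM for every permutation class
$\cC\subseteq\Av(321)$ and every $\sigma$. Its hardness part extends to every pattern class that includes $\Av(321)$. Our algorithms, however,
depend on the two chains of the pattern, and we do not know a classification for an arbitrary pair of forbidden permutations.

\begin{problem}
For which pairs $\alpha,\sigma$ is $(\Av(\alpha),\Av(\sigma))$-PPM NP-complete?
\end{problem}

Theorem~\ref{thm-four} shows that two restrictions on the text can together make the problem polynomial although neither does so alone. This
happens for $4312$ and $3421$.

\begin{problem}
Is $(\Av(321),\Av(\Sigma))$-PPM either polynomial-time solvable or NP-complete for every finite set $\Sigma$?
\end{problem}

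\begin{thebibliography}{99}

\bibitem{AR} S. Ahal and Y. Rabinovich, On complexity of the subpattern problem,
\emph{SIAM J. Discrete Math.} 22 (2008), 629--649.

\bibitem{AABRSW} M. H. Albert, M. D. Atkinson, R. Brignall, N. Ru\v{s}kuc,
R. Smith and J. West, Growth rates for subclasses of Av(321),
\emph{Electron. J. Combin.} 17 (2010), R141.

\bibitem{ALLV} M. H. Albert, M.-L. Lackner, M. Lackner and V. Vatter, The
complexity of pattern matching for 321-avoiding and skew-merged permutations,
\emph{Discrete Math. Theor. Comput. Sci.} 18(2) (2016), \#11.

\bibitem{BKM} B. A. Berendsohn, L. Kozma and D. Marx, Finding and counting
permutations via CSPs, \emph{Algorithmica} 83 (2021), 2552--2577.

\bibitem{BBL} P. Bose, J. F. Buss and A. Lubiw, Pattern matching for
permutations, \emph{Inform. Process. Lett.} 65 (1998), 277--283.

\bibitem{DFHT} E. D. Demaine, F. V. Fomin, M. Hajiaghayi and D. M. Thilikos,
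Fixed-parameter algorithms for $(k,r)$-center in planar graphs and map graphs,
\emph{ACM Trans. Algorithms} 1 (2005), 33--47.

\bibitem{Freuder} E. C. Freuder, Complexity of $k$-tree structured constraint
satisfaction problems, \emph{Proc. AAAI 1990}, 4--9.

\bibitem{GM} S. Guillemot and D. Marx, Finding small patterns in permutations in
linear time, \emph{Proc. SODA 2014}, 82--101.

\bibitem{GV} S. Guillemot and S. Vialette, Pattern matching for 321-avoiding
permutations, \emph{Proc. ISAAC 2009}, LNCS 5878, 1064--1073.

\bibitem{JC} P. G. Jeavons and M. C. Cooper, Tractable constraints on ordered
domains, \emph{Artificial Intelligence} 79 (1995), 327--339.

\bibitem{JK} V. Jel\'inek and J. Kyn\v{c}l, Hardness of permutation pattern
matching, \emph{Proc. SODA 2017}, 378--396; arXiv:1608.00529.

\bibitem{JOP1} V. Jel\'inek, M. Opler and J. Pek\'arek, A complexity dichotomy for
permutation pattern matching on grid classes, \emph{Proc. MFCS 2020};
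arXiv:2008.04593.

\bibitem{JOP2} V. Jel\'inek, M. Opler and J. Pek\'arek, Griddings of permutations
and hardness of pattern matching, \emph{Proc. MFCS 2021}; arXiv:2107.10897.

\bibitem{MP} D. Marx and M. Pilipczuk, Optimal parameterized algorithms for planar
facility location problems using Voronoi diagrams, \emph{Proc. ESA 2015};
arXiv:1504.05476.

\bibitem{RS} N. Robertson and P. D. Seymour, Graph minors. V. Excluding a planar
graph, \emph{J. Combin. Theory Ser. B} 41 (1986), 92--114.

\end{thebibliography}

\end{document}
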